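# Emergent Chirality of Many Rods: Ground States and Reversal Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achiral rods leaning in a shaken cylindrical cup twist and rotate. The energetics of the twist has so far been examined only for two rods. We treat any number $N$ of hard rods analytically, in the limit of thin rods. We prove that every ground state is either planar or homochiral, meaning that all nonparallel pairs have the same handedness. In a cup whose height exceeds $2/\sqrt3$ times its radius, every ground state is homochiral for all $N\ge3$. Two rods, in contrast, also have an achiral ground state. For many rods the mean twist grows as the square root of the packing fraction, and a common handedness survives at positive temperature. We also obtain the exact leading-order barrier for reversing two rods.

---

Vertical shaking has no handedness, so it can sustain a rotation only in a system that supplies one. Tilted rods on a vibrating plate usually drift along their tilt, and dense beds of them form vortices [2,3]. Bhadra, Ghosh and Gupta [1] found that a few rods leaning in a cup are enough: the rods twist, and the twist sets the sense of rotation. For two rods of mass $m$ and radius $r$ they mapped the energy numerically, reported two chiral minima, and estimated the barrier between them as $2mgr$. For more rods they used a lattice model in which the direction of motion is prescribed. Twisted bundles [4] and rings of skew cylinders [5] have been studied in their own right, but to our knowledge no work shows that the rods in a cup must agree on a handedness. Do gravity and steric hindrance alone force them to?

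We show that they do, once there are enough rods, and that three suffice in an ordinary cup. The cup has radius $R$ and height $H$. Each rod consists of the points within distance $r$ of a segment of length $h$, its axis, so two axes must stay at least $2r$ apart. As in Ref. [1], the walls act on the axes. Unlike Ref. [1], we do not tie the rods to the rims: the foot may lie anywhere in the cup, and the axis may leave through any point of the mouth. We put

$$\ell=\sqrt{H^2+4R^2},\qquad \kappa=\ell/H,$$

and assume $\ell<h<2\ell$, so that the rods reach the mouth but do not topple. Throughout, $r\to0$ at fixed $N,R,H,h$. Limits of large $N$ are taken afterwards.

We write horizontal positions as complex numbers. A rod leans towards an azimuth $\alpha$ and lies in a vertical plane at signed distance $p$ from the axis of the cup. With $L=\sqrt{R^2-p^2}$, its foot is at $e^{i\alpha}(-L+\epsilon_0-ip)$ and height $z_0$, and it crosses the mouth at $e^{i\alpha}(L-\epsilon_1-ip)$. A rod with $p>0$ leans anticlockwise. We call the nonnegative quantities $\epsilon_0$, $\epsilon_1$ and $\zeta=2Rz_0/H$ the *lifts*. They vanish when the rod rests on both rims. The chirality of two rods is the usual sign of a pair of oriented skew lines [6], given by the triple product of their upward directions and a vector joining them.

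We first state the results for one, two and more than two rods, and then give the remaining proofs.

***Results for $N=1$:*** With $D=2L-\epsilon_0-\epsilon_1\le2R$, the center of mass is at height

$$U=z_0+\frac h2\,\frac{H-z_0}{\sqrt{(H-z_0)^2+D^2}} .$$

This decreases with $D$. At $D=2R$ it is concave in $z_0$, so $U\ge U_0+(1-h/2\ell)z_0$ with $U_0=hH/2\ell$. The only minima are therefore the diametral positions, with $p=0$ and no lifts. Their elevation $\psi$ satisfies $\sin\psi=1/\kappa$. Near them the excess height $\eta=U-U_0$ is

$$\eta=c_1\Big(\frac{p^2}{R}+\epsilon_0+\epsilon_1\Big)+c_2\zeta+O(\eta^2),\qquad c_1=\frac{hHR}{\ell^3},\quad c_2=\frac H{2R}-c_1 . \tag{1}$$

Both coefficients are positive. At height $H(1+t)/2$ the axis has horizontal position $e^{i\alpha}[X(t)-ip]$, where

$$X(t)=tR-\frac{tp^2}{2R}+\lambda(t)+O(\eta^2),\qquad \lambda(t)=(\epsilon_0-\zeta)\frac{1-t}2-\epsilon_1\frac{1+t}2 . \tag{2}$$

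We call the point $t=0$ the *waist* of the rod.

***Reduction for thin rods:*** Take two lines of elevation $\psi$, with azimuths $\alpha_a=-\gamma$, $\alpha_b=\gamma$ and waists $-ip_ae^{i\alpha_a}$, $-ip_be^{i\alpha_b}$. Their common normal lies along $(\sin\psi,0,-\cos\psi\cos\gamma)$. Projecting the separation of the waists onto it gives the distance

$$d=\frac{|p_a+p_b|}{f(2\gamma)},\qquad f(\theta)=\sqrt{1+\kappa^2\cot^2(\theta/2)} . \tag{3}$$

The triple product is a fixed multiple of $(p_a+p_b)\sin^2\gamma$, so the chirality is the sign of $p_a+p_b$. The function $f$ is convex on $(0,2\pi)$, symmetric about $\pi$ and strictly decreasing on $(0,\pi]$, with $f(\pi)=1$.

Put $x_i=p_i/r$. Call a state $(x_i,\alpha_i)$ *admissible* if every pair satisfies

$$\begin{aligned}|x_i-x_j|&\ge2&&\text{if }\alpha_i=\alpha_j,\\ |x_i+x_j|&\ge2f(\alpha_i-\alpha_j)&&\text{otherwise,}\end{aligned}\tag{4}$$

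and give it the energy $W=\sum_ix_i^2$. Since $f$ diverges at $0$, the admissible states of bounded $W$ form a compact set, and minimizers exist.

**Proposition.** *The least excess energy of $N$ rods is $(mgc_1r^2/R)(\min W+o(1))$. Every limit point of their ground states as $r\to0$ is a minimizer of $W$.*

*Proof.* Given an admissible state and $\delta>0$, take rods without lifts and with $p_i=(1+\delta)rx_i$. Parallel rods lie in vertical planes at least $2r$ apart. The other pairs do not overlap for small $r$, by (3). With (1), this gives the upper bound.

A ground state therefore has $p_i=O(r)$ and lifts of order $r^2$. Pass to a subsequence along which $x_i$ and $\alpha_i$ converge. If two limiting azimuths agree, the waists are a distance $r|x_i-x_j|+o(r)$ apart. If they differ, the axes come closest within $O(r)$ of the waists, and (3) holds up to $O(r^2)$. So the limit obeys (4), and (1) gives the lower bound. ∎

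A *raft* is a maximal set of rods with the same azimuth. A state is *planar* if all azimuths agree modulo $\pi$. It is *homochiral* if $x_i+x_j$ has one sign for all pairs in different rafts. Such pairs have $|x_i+x_j|\ge2$, so their chirality persists in the true ground states for all sufficiently small $r$.

***Results for $N=2$:*** Two rods have three minimizers up to rotation and relabeling. Two of them are the crossed states $C_\pm$, with $p_a=p_b=\pm r$ and $\alpha_b-\alpha_a=\pi$. In the third the rods lie side by side, with $p_a=-p_b=r$ and $\alpha_a=\alpha_b$. This state is achiral and is not among the minima reported in Ref. [1]. In the rim-to-rim model used there, the degeneracy is exact at finite $r$: the waists force $|p_a|+|p_b|\ge2r$, and $U$ is convex and increasing in $|p|$.

Define the barrier $\Delta E$ as the infimum, over all continuous motions from $C_+$ to $C_-$, of the highest energy reached above that of $C_\pm$.

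**Theorem 1.** *Let $c=\min(c_1,c_2)$ and $\tau=c/(c+c_1)$. Then*

$$\Delta E=\Big[\frac{4\kappa c}{1+\tau}+o(1)\Big]mgr .$$

*In particular, for $H\ge2R$,*

$$\Delta E=\Big[\frac{8hR}{3(H^2+4R^2)}+o(1)\Big]mgr. \tag{5}$$

The coefficient in (5) is always below the estimate $2$ of Ref. [1]. It equals $0.94\,h/\ell$ for $H=2R$ and tends to zero in tall, narrow cups. Reference [1] relates the barrier to the critical drive at amplitude $A$ by the phenomenological rule $\Delta E=2mgA\Gamma_c$. If that rule is kept, its threshold $\Gamma_c=r/A$ acquires the shape factor $4hR/3\ell^2$.

***Results for $N>2$:*** Let $W_N=N(N^2-1)/3$.

**Theorem 2.**

*(a) Every minimizer is planar or homochiral. A planar minimizer has $W=W_N$, with the waists at $2i-N-1$ along a diameter, and all $2^N$ choices of lean are then minimizers. In a nonplanar minimizer all $x_i$ have one sign, except possibly for some rods in a single raft.*

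*(b) Every minimizer is nonplanar, and hence homochiral, if $N>2\sqrt{1+\kappa^2}$. The same holds for all $N\ge3$ if $\kappa<2$, that is, if $H>2R/\sqrt3$. Every minimizer is planar if $N\le\sqrt3\,\kappa-9/2$.*

*(c) As $N\to\infty$,*

$$\frac4\pi-o(1)\le\frac{\min W}{\kappa N^2}\le\frac{2+4/\sqrt3}{\pi}+o(1).$$

*For large $N$, the mean offset $\bar p=r\sum_ix_i/N$ of every minimizer obeys*

$$1.06\le\frac{|\bar p|}{R\sqrt{\kappa\phi}}\le1.18,\qquad \phi=N(r/R)^2. \tag{6}$$

The tangential tilt measured in Ref. [1] is $e_H=2p\sqrt{1-p^2/R^2}\simeq2p$. Equation (6) thus determines its initial rise with $\phi$, with no free parameter.

**Theorem 3.** *Let $x_*=f(2\pi/N)$. Among admissible states with no two rods parallel, $W$ is minimized only by the regular hyperboloid, with equally spaced azimuths and all $x_i=x_*$, and by its mirror image. For the Boltzmann distribution at $k_BT=\Theta\,mgc_1r^2/R$, in the limit $r\to0$,*

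$$\mathrm{Prob}(\text{the }p_i\text{ do not all have one sign})\le8^Ne^{-x_*^2/2\Theta}. \tag{7}$$

Since $x_*\ge\kappa\cot(\pi/N)$, the bound tends to zero as $N\to\infty$ at every fixed $\Theta$, and even for $\Theta\le\kappa^2N/50$.

The hyperboloid has $W\sim\kappa^2N^3/\pi^2$, so by Theorem 2(c) large ground states must contain parallel rods. For $H=2R$ and $N=6$, three parallel pairs already give $W\simeq37.5$, against $42$ for the hyperboloid. This agrees qualitatively with Ref. [1], where both hyperboloidal shells and a growing tendency to cluster were seen.

***Energetics for $N=2$:*** We prove Theorem 1. Now $\eta$ denotes the sum of the two excess heights. It suffices to consider motions with $\eta=O(r)$, along which $p=O(\sqrt r)$ and the lifts are $O(r)$.

Follow the azimuths continuously and put $\gamma=(\alpha_b-\alpha_a)/2$. Resolve the horizontal separation of the axes at height $t$ along and across the mean azimuth:

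$$\begin{aligned}s_\parallel&=(X_b-X_a)\cos\gamma+(p_a+p_b)\sin\gamma,\\ s_\perp&=(X_a+X_b)\sin\gamma-(p_b-p_a)\cos\gamma .\end{aligned}$$

Both are affine in $t$. If $\gamma=O(\sqrt r)$ and $s_\perp$ vanishes at a bounded height $t_*$, then (2) gives

$$\begin{aligned}p_b-p_a&=2R\gamma t_*+O(r^{3/2}),\\ s_\parallel(t_*)&=(1-t_*^2)\,\gamma\,(p_a+p_b)+\lambda_b(t_*)-\lambda_a(t_*)+O(r^2).\end{aligned}\tag{8}$$

*Lower bound.* In $C_\pm$, the values $s_\perp(\tau)$ and $s_\perp(-\tau)$ have opposite signs. While this remains true, $s_\perp$ has a single zero $t_*\in(-\tau,\tau)$. There $s_\parallel\ne0$, because the axes cannot meet. The sign of $s_\parallel(t_*)\,ds_\perp/dt$ is therefore conserved, and it differs between $C_+$ and $C_-$.

Every reversal thus passes through a state with $s_\perp(t_*)=0$ and $|t_*|=\tau$. In that state $\tan\gamma=O(\sqrt r)$. A shift of $\gamma$ by $\pi$ only changes signs, so (8) applies. Eliminate $\gamma$, and use $(1-\tau)/\tau=c_1/c$ together with (1):

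$$\begin{aligned}|s_\parallel(t_*)|&\le\sum_{a,b}\Big[\frac{1-\tau^2}{2\tau}\,\frac{p^2}R+\frac{1+\tau}2(\epsilon_0+\epsilon_1+\zeta)\Big]+O(r^2)\\&\le\frac{1+\tau}{2c}\,\eta+O(r^2).\end{aligned}$$

The point of axis $b$ at height $t_*$ lies a distance $|s_\parallel(t_*)|(1+o(1))/\kappa$ from axis $a$. This must be at least $2r$, so $\eta\ge4\kappa cr/(1+\tau)-o(r)$. Additional rods only add energy, so the same bound applies to reversing any nonparallel pair in an $N$-rod ground state.

*Upper bound.* Fix $\delta>0$ and put $\sigma=2\kappa r(1+\delta)$. When $r/R\ll\gamma\ll1$, the slope $ds_\perp/dt\simeq2R\gamma$ dominates $ds_\parallel/dt=O(r)$. The common normal is then close to $(\sin\psi,0,-\cos\psi)$, and the two lines are a distance $|s_\parallel(t_*)|(1+o(1))/\kappa$ apart. In this range it is enough to keep $s_\parallel(t_*)\ge\sigma-o(r)$.

If $c=c_1$, we take $t_*\ge0$ and use the lift $\epsilon_1$ of rod $a$. Otherwise we take $t_*\le0$ and use its lift $\zeta$. Starting from $C_+$, the motion has five stages.

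1. Decrease $\gamma$ from $\pi/2$ to $\gamma_0=[\sigma/(2R\tau(1-\tau^2))]^{1/2}$, keeping $p_a=p_b=rf(2\gamma)$. This is allowed by (3), since the rods are slightly steeper than $\psi$.
2. At $\gamma=\gamma_0$, raise $p_a+p_b$ to $\sigma/[\gamma_0(1-t_*^2)]$ and move $|t_*|$ from $0$ to $\tau$, with $p_b-p_a=2R\gamma_0t_*$. The energy increases through these two stages, reaching $\eta=2c\sigma/(1+\tau)$ to leading order.
3. Scale $\gamma$, $p_a$ and $p_b$ by a factor $\mu$ that falls from $1$ to $(r/R)^{1/4}$, and set the lift to $2\sigma(1-\mu^2)/(1+\tau)$. By (1) and (8), both $\eta$ and $s_\parallel(t_*)$ stay constant to leading order.
4. Increase $|t_*|$ to $4$ by changing $p_b-p_a$. The contribution of the lift to $s_\parallel(t_*)$ grows. All other changes in $s_\parallel(t_*)$ and $\eta$ are $O(r^{3/2})$.
5. The rods occupy only $-1\le t<3$, so they are now separated laterally by a distance of order $r^{3/4}\gg r$. Remove the lift, bring $\gamma$ to zero, and slide the rods into the side-by-side state.

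The final state is its own mirror image, so the mirrored motion, run backwards, continues to $C_-$. Letting $\delta\to0$ matches the lower bound.

Finally, $c_1\le c_2$ is equivalent to $4hR^2\le\ell^3$, which holds for $H\ge2R$. Then $\tau=1/2$, and (5) follows. ∎

***Energetics for $N>2$:*** We prove Theorem 2, whose part (a) also covers $N=2$.

*At most two rafts.* Put $y_i=x_i$ in one raft and $y_i=-x_i$ in the other. By (4), the $y_i$ are at least $2$ apart. Hence

$$W\ge\frac1N\sum_{i<j}(y_i-y_j)^2\ge W_N,$$

with equality only when the $y_i$ are the numbers $2i-N-1$. For two rafts, equality requires $f=1$, so the state is planar. Conversely, any choice of leans on these waists is admissible. A nonplanar minimizer therefore has $M\ge3$ rafts, which we now assume.

*Windows.* Call $|x_i|$ the modulus of rod $i$, and count $x_i=0$ as positive. Two facts follow from (4).

**(I)** If the moduli in a set of rods differ by less than $2$, then either the rods have one sign and lie in distinct rafts, or the set consists of two parallel rods of opposite sign. Indeed, within such a set rods of equal sign cannot be parallel, while rods of opposite sign must be.

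**(II)** If both signs occur among the rods with modulus in $[y-2,y]$, then at most two rods have modulus in $[y-2,y)$. Indeed, rods of opposite sign in the closed window are parallel or antiparallel, so the whole window is planar. Its waists lie on a diameter, at least $2$ apart, and the half-open window holds at most one on each side of the center.

*Rearrangement.* Let $a_k$ be the least modulus in raft $k$, and number the rafts so that $a_1\le a_2\le\cdots$. Write $f_{kl}$ for $f$ evaluated at the angle between rafts $k$ and $l$. Then $a_k+a_l\ge2f_{kl}$, and in particular $a_2\ge1$. Let $P$ be the largest modulus.

The *core* consists of the rods of modulus below $a_2$, all of which lie in raft 1. Set $b_k=a_k$, with one exception. If the core is nonempty, with least and greatest values $q_-$ and $q_+$ of $x$, set $b_1=\max(q_-,-q_+)$. Then $-a_2<b_1\le a_1$, and

$$b_k+b_l\ge2f_{kl}\qquad(k\ne l). \tag{9}$$

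To check the exceptional case, apply (4) to the innermost rod of raft $l$. Pair it with $q_-$ if it is positive, and with $q_+$ if it is negative.

Let *lane* $k$ be the azimuth of raft $k$ together with the range $x\ge b_k$. By (9), any filling of the lanes is admissible provided that the values within each lane are at least $2$ apart. We move all rods into the lanes without changing their moduli, by the greedy rule familiar from the coloring of interval graphs.

The core goes into lane 1, with all its signs reversed if necessary so that its least value is $b_1$. The other rods are placed in order of increasing modulus $y$, at $x=+y$, using only lanes with $a_k\le y$. The innermost rod of raft $k$, unless it is in the core, takes precedence in ties and opens lane $k$.

For any other rod, let $M(y)\ge2$ be the number of rafts with $a_k\le y$. A lane can be blocked only by an earlier rod with modulus in $(y-2,y]$. By (I), this window contains at most $M(y)$ rods, including the one being placed. So some lane is free.

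The rearranged state has the same $W$ and is also a minimizer. This has two consequences.

**(A)** *For $a_3<y\le P$, at least three rods have modulus in $[y-2,y)$.*

Each lane starts at $b_k$. Its values are exactly $2$ apart, since otherwise a rod bordering a wider gap could move towards zero. Its last value is at least $P-2$, since otherwise the outermost rod could be moved there. Thus lanes 1, 2 and 3 each contribute a rod to the window.

**(B)** *There are no $k\in\{1,2\}$ and $y\ge a_2$ such that $a_l\ge y+2f_{kl}$ for all $l\ge3$.*

Suppose that there were. Cut the circle of azimuths at lane $k$, and measure azimuths from the other of lanes 1 and 2. Multiply the azimuths of all lanes $l\ge3$ by $1+\delta$, with $\delta>0$ small. Consider (9) for a pair $l,j$ with $l\ge3$.

- If $j=k$, the inequality was strict, because $y+b_k>0$.
- If $j\ne k$ and the separation on the cut circle is at least $\pi$, a shortest arc between the two lanes passes through lane $k$. Then $f_{lj}\le f_{lk}$, and the inequality was again strict, because $y+b_j>0$.
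- Otherwise the separation is below $\pi$ and increases, so $f_{lj}$ strictly decreases.

After the change, every inequality involving a lane $l\ge3$ is strict. The first rod of lane 3 can then move inwards and lower $W$, which is a contradiction.

*One sign.* Return to the original minimizer. We claim that all rods of modulus at least $a_3$ have the same sign. If not, list them by modulus and choose neighbors $i,j$ of opposite sign, with $|x_i|\le|x_j|=y$.

If $y>a_3$, then (A) implies $|x_i|\ge y-2$, and (II) contradicts (A). Hence $x_i=-x_j$ and $y=a_3$. By (I), no other rod has modulus in $(a_3-2,a_3+2)$. If $P>a_3$, this contradicts (A) at $\min(P,a_3+1)$.

So $P=a_3$, there are exactly three rafts, and raft 3 consists of $i$ and $j$. One of these two is opposite in sign to the innermost rod of raft 2. Then (4) gives $a_3\ge a_2+2f_{23}$, contrary to (B). This proves the claim.

Take the common sign to be positive. A negative rod with modulus $y\in[a_2,a_3)$ would lie in a raft $k\in\{1,2\}$. Then (4) would give $a_l\ge y+2f_{kl}$ for all $l\ge3$, again contrary to (B). Hence every rod outside the core is positive. Any nonparallel pair contains such a rod, and any partner in the core has smaller modulus. So $x_i+x_j>0$ for every nonparallel pair, which proves (a).

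*A counting inequality.* In a positive homochiral state, let $y_n$ be the $n$th smallest modulus. Suppose that the first $n$ rods occupy $M\ge2$ azimuths, with $n_k$ rods and least value $\beta_k$ at azimuth $k$. Sum (4) over cyclically adjacent azimuths and use the convexity of $f$. This gives $\sum_k\beta_k\ge Mf(2\pi/M)$. Since $\beta_k+2(n_k-1)\le y_n$,

$$y_n\ge f(2\pi/M)+\frac{2n}M-2 . \tag{10}$$

*Part (b).* Place $N-1$ rods, divided as evenly as possible between the azimuths $0$ and $\pi$, at $x=1,3,5,\dots$. Their energy is at most $W_N-(N-1)^2$. Add a rod at $\alpha=\pi/2$ and $x=2\sqrt{1+\kappa^2}-1$. This state has $W<W_N$ whenever $N>2\sqrt{1+\kappa^2}$, so no minimizer is then planar.

For $\kappa<2$ this covers all $N\ge5$. For $N=3$ and $N=4$, the hyperboloid gives $3+\kappa^2<8=W_3$ and $4+4\kappa^2<20=W_4$.

For the last assertion, use induction on $N$. If the minimum for $N-1$ rods is $W_{N-1}$, then removing the outermost rod of a minimizer gives $P^2\le W_N-W_{N-1}=N(N-1)$. Hence $P<N-\tfrac12$. If the minimizer were nonplanar, (10) would give

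$$\kappa\cot(\pi/M)<N(1-2/M)+\tfrac32$$

for some $M\ge3$. For such $M$ we have $(1-2/M)\tan(\pi/M)\le1/\sqrt3$ and $\tan(\pi/M)\le\sqrt3$. Hence $\sqrt3\,\kappa<N+9/2$, contrary to the hypothesis.

*Part (c).* Insert $f(2\pi/M)\ge\kappa(M/\pi-1)$ into (10) and minimize over $M$:

$$y_n\ge\sqrt{8\kappa n/\pi}-\kappa-2 . \tag{11}$$

This also holds when $M=1$, since then $y_n\ge n-1$. Summing the squares gives the lower bound on $W$.

For the upper bound, take $M$ equally spaced rafts of nearly equal size, each starting at $x=f(2\pi/M)$. For $M$ of order $\sqrt N$,

$$\frac WN=\Big(\frac{\kappa M}\pi+\frac NM\Big)^2+\frac{N^2}{3M^2}+o(N).$$

The minimum over $M$ is $(2+4/\sqrt3)\kappa N/\pi+o(N)$.

The negative rods of a minimizer lie in one raft, so $n_-$ of them cost an energy at least of order $n_-^3$. Thus $n_-=O(N^{2/3})$, and their moduli sum to at most $\sqrt{n_-W}=o(N^{3/2})$. By (11) and the Cauchy–Schwarz inequality,

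$$\frac23\sqrt{\frac8\pi}-o(1)\le\frac{\sum_ix_i}{N\sqrt{\kappa N}}\le\sqrt{\frac{2+4/\sqrt3}\pi}+o(1).$$

The two constants are $1.063\ldots$ and $1.171\ldots$, which proves (6). ∎

***Thermal model for $N>2$:*** We prove Theorem 3. In the Boltzmann integral, rescale the offsets by $r$ and the lifts by $r^2$. The volume element is smooth, positive and independent of $\alpha$ near the diametral positions, and (1) supplies an integrable bound there. The remaining configurations have exponentially small weight. By dominated convergence the lifts decouple, and the limiting distribution has density proportional to $e^{-W/\Theta}$ on the admissible states. Parallel pairs have probability zero.

Order the rods cyclically by azimuth, with gaps $\theta_i$. Let $m_i=\min(|x_i|,|x_{i+1}|)$ if rods $i$ and $i+1$ have opposite signs, and let $m_i=0$ otherwise. Then (4) gives $|x_i|+|x_{i+1}|\ge2f(\theta_i)+2m_i$. By convexity, $\sum_i|x_i|\ge Nx_*+\sum_im_i$. Therefore

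$$V\equiv W-Nx_*^2\ \ge\ \sum_i(|x_i|-x_*)^2+2x_*\sum_im_i . \tag{12}$$

If both signs occur, some $m_i$ is the modulus of a rod, and

$$V\ge(m_i-x_*)^2+2x_*m_i\ge x_*^2.$$

So $V=0$ requires one sign and $|x_i|=x_*$ for all $i$. Then (4) forces every $\theta_i\ge2\pi/N$, so all gaps are equal. This state is admissible, which proves the first assertion.

Now fix the cyclic order and one azimuth. The admissible states with all $x_i\ge0$ form a convex set $K$ of dimension $2N-1$, because $f$ is convex. Let $Z(\Theta)=\int_Ke^{-V/\Theta}$. The function $V$ is convex and vanishes at the hyperboloid. Contracting $K$ by one half towards that point gives $Z(2\Theta)\le2^{2N-1}Z(\Theta)$.

The map $x_i\mapsto|x_i|$ sends the states with any given sign pattern into $K$, preserving volume and energy. As in the Widom–Rowlinson mixture [7], erasing the distinction between two species only relaxes the constraints. For mixed signs we have $V\ge x_*^2$, so $e^{-V/\Theta}\le e^{-x_*^2/2\Theta}e^{-V/2\Theta}$. The total weight of these states is thus at most

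$$2^Ne^{-x_*^2/2\Theta}Z(2\Theta)\le8^Ne^{-x_*^2/2\Theta}Z(\Theta),$$

which proves (7). ∎

***Relation to the current:*** This paragraph rests on a modeling assumption. Suppose that shaking gives each rod the same weak mean thrust $F$ along its lean, as the drift studied in Ref. [3] suggests, and that each rod feels a drag torque $-\xi\dot\alpha$. The thrust has moment $Fp$ about the axis of the cup. Gravity, normal wall forces and forces between rods have no net moment. The mean angular velocity is then

$$\langle\omega\rangle=F\langle\bar p\rangle/\xi .$$

It vanishes for one rod and for two rods side by side, and equals $\pm Fr/\xi$ in $C_\pm$. By (6), it grows as $\sqrt\phi$ in the ground states of many rods.

Gravity and steric hindrance therefore suffice to give many thin rods a common handedness, and they fix the cost of reversing a pair. These results concern the energy landscape and its Boltzmann distribution. We have not derived the frictional dynamics, which may trap the rods in metastable states, and we have not treated the dense regime in which the rotation slows and stops. The achiral state of two rods, the shape dependence in (5) and the twist law (6) can all be tested with the apparatus of Ref. [1].

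---

[1] S. Bhadra, S. Ghosh, and S. Gupta, *Emergent chirality and current generation*, arXiv:2112.11693 (2021).

[2] D. L. Blair, T. Neicu, and A. Kudrolli, *Vortices in vibrated granular rods*, Phys. Rev. E **67**, 031303 (2003).

[3] D. Volfson, A. Kudrolli, and L. S. Tsimring, *Anisotropy-driven dynamics in vibrated granular rods*, Phys. Rev. E **70**, 051312 (2004).

[4] G. M. Grason, *Geometry and optimal packing of twisted columns and filaments*, Rev. Mod. Phys. **87**, 401 (2015).

[5] O. Ogievetsky and S. Shlosman, *The six cylinders problem: $\mathbb D_3$-symmetry approach*, arXiv:1805.09833 (2018).

[6] O. Ya. Viro and Yu. V. Drobotukhina, *Configurations of skew lines*, Leningrad Math. J. **1**, 1027 (1990).

[7] B. Widom and J. S. Rowlinson, *New model for the study of liquid–vapor phase transitions*, J. Chem. Phys. **52**, 1670 (1970).
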